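\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}

\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Arg}{\operatorname{Arg}}

\title{Stationary distribution of longest-queue-first and index policies with any number of queues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A single server attends $N$ queues and always selects one whose index, a nondecreasing function of its length, is largest. Longest-queue-first, MaxWeight and the generalized $c\mu$ rule are of this type. We give a finite exact formula for every stationary probability, for any $N$, any arrival rates and general class-dependent service times. To our knowledge, even the symmetric exponential longest-queue model had been solved only for $N=2$. The proof cancels an arbitrary subset of the $N$ kernels in the functional equation, and arranges the resulting relations into a triangular system. For three symmetric exponential queues we also obtain the generating function in closed form, by means of a boundary value problem and a conformal gluing function.
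\end{abstract}

\section{Introduction and main results}

\subsection{Single-server systems under index policies}

Write $\N=\{0,1,\dots\}$, $[N]=\{1,\dots,N\}$ and $z^n=\prod_j z_j^{n_j}$, and let $e_1,\dots,e_N$ be the unit vectors. Let $\beta_0,\dots,\beta_N$ be probability generating functions on $\N^N$. A \emph{policy} assigns to each $n\in\N^N\setminus\{0\}$ a probability vector $(\alpha_i(n))_{i\in[N]}$, with $\alpha_i(n)=0$ when $n_i=0$.

We consider the following Markov chain $X$ on $\N^N$. In a state $n\neq0$, class $i$ is served with probability $\alpha_i(n)$, and the chain moves to $n-e_i+A$, where $A$ has generating function $\beta_i$. From $0$ it moves to a state with generating function $\beta_0$. We assume that the means $m_{ij}=\partial_j\beta_i(1,\dots,1)$ are finite, and that
\begin{equation}\label{eq:hyp}
\beta_i(0)>0\ \text{ for } i\in[N],\qquad m=(m_{ij})_{i,j\in[N]}\text{ has spectral radius }<1 .
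\end{equation}
Regard $A$ as the offspring of the customer served. Whatever the policy, the number of steps needed to empty the system is the total progeny of a subcritical multitype branching process. Hence $0$ is reached from every state in finite mean time, and $X$ has a unique stationary distribution $\pi$, with
\begin{equation}\label{eq:pi0}
\pi(0)^{-1}=1+\sum_{j,k\in[N]}m_{0j}\,\bigl((\mathrm{Id}-m)^{-1}\bigr)_{jk}.
\end{equation}

The two main examples have independent Poisson arrivals of rates $\lambda_i>0$. We put $\lambda=\sum_i\lambda_i$, denote by $b_i$ the Laplace transform of a class $i$ service time, and assume $\rho=-\sum_i\lambda_ib_i'(0)<1$.
\begin{itemize}
\item[(NP)] \emph{Nonpreemptive service with general laws.} The queue lengths just after departures form the chain $X$, with
\[
\beta_i(z)=b_i\Bigl(\lambda-\sum_j\lambda_jz_j\Bigr),\qquad \beta_0=\sum_i\frac{\lambda_i}{\lambda}\beta_i .
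\]
\item[(P)] \emph{Preemptive exponential service}, with $b_i(\sigma)=\mu_i/(\mu_i+\sigma)$. Uniformization at rate $\Lambda=\lambda+\sum_i\mu_i$ gives the chain $X$, with
\[
\Lambda\beta_i(z)=\mu_i+z_i\Bigl(\Lambda-\lambda-\mu_i+\sum_j\lambda_jz_j\Bigr),\qquad
\Lambda\beta_0(z)=\Lambda-\lambda+\sum_j\lambda_jz_j .
\]
\end{itemize}
In both cases \eqref{eq:hyp} holds and $\pi(0)=1-\rho$. We write $Q$ for the vector of queue lengths at an arbitrary time in equilibrium. In case (P) its law is $\pi$. The general model also allows correlated batch arrivals and discrete time.

An \emph{index policy} is specified by nondecreasing functions $I_i:\{1,2,\dots\}\to\mathbb R$ tending to $+\infty$. It serves a nonempty queue for which $I_i(n_i)$ is maximal. The choice $I_i(k)=k$ is longest-queue-first (LQF). The choice $I_i(k)=\mu_ik$ is MaxWeight, and $I_i(k)=\mu_iC_i'(k)$, for convex superlinear costs $C_i$, is the queue-length form of the generalized $c\mu$ rule. The last two policies are well understood in heavy traffic \cite{Stolyar,VanMieghem}.

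For two queues, LQF was solved by Cohen \cite{Cohen} in case (NP), through a boundary value problem. In case (P) it was solved by Flatto \cite{Flatto} and by Zheng and Zipkin \cite{ZZ}, who gave a recursion for the probabilities; see also \cite{KY}. For more queues, in the symmetric case, Zipkin \cite{Zipkin} proposed an approximation, and van Houtum, Adan and van der Wal \cite{HAW} derived bounds from truncated models. The three-queue system solved in \cite{PPY} is different: its customers join the shortest queue, which keeps the differences bounded. The following question appears to have remained open: \emph{can the stationary distribution of LQF, or of a general index policy, be computed exactly when $N\ge3$?} We show that it can.

\subsection{Main results}

For $S\subset[N]$, let $\zeta=\zeta^S$ be the vector of power series in the variables $(z_j)_{j\notin S}$ defined by
\begin{equation}\label{eq:zeta}
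\zeta_j=z_j\quad(j\notin S),\qquad \zeta_j=\beta_j(\zeta)\quad(j\in S),
\end{equation}
where we take the minimal nonnegative solution (Lemma~\ref{lem:roots}). These series do not depend on the policy. For $p\in\N^{[N]\setminus S}$, with $[z^p]$ denoting coefficient extraction, put
\begin{equation}\label{eq:c}
c_{S,p}(n)=
\begin{cases}
\displaystyle\sum_{i\notin S}\alpha_i(n)\,[z^p]\,\zeta^{\,n-e_i}\bigl(\beta_i(\zeta)-z_i\bigr)&\text{if }n\ne0,\\[3mm]
[z^p]\bigl(\beta_0(\zeta)-1\bigr)&\text{if }n=0.
\end{cases}
\end{equation}
Terms with $\alpha_i(n)=0$ are omitted.

\medskip
\noindent{\bf A):} Consider first an index policy that breaks ties in favour of the largest label. Call $(i,k)$, with $k\ge1$, a \emph{slot}, and say that it is occupied in state $n$ if $n_i\ge k$. Order the slots lexicographically by $(I_i(k),i,k)$. Each slot has finitely many predecessors, and the policy serves the class of the highest occupied slot, which we call the \emph{top slot}.

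For $q\neq0$, write $n\prec q$ in each of the following cases:
\begin{itemize}
\item $n=0$;
\item the top slot of $n$ is lower than that of $q$;
\item the top slots coincide, $n\le q$ coordinatewise, and $n\ne q$.
\end{itemize}
This is a strict partial order in which each state has finitely many predecessors. If $i$ is the class served at $q$, let
\[
S(q)=\{j\ne i:\ \text{class $j$ is served at }q+e_j\}.
\]
Let $p(q)$ be the restriction of $q-e_i$ to $[N]\setminus S(q)$, and set $c(q,n)=c_{S(q),p(q)}(n)$.

\begin{theorem}[Stationary probabilities, fixed tie-breaking]\label{thm:rec}
Let $q\ne0$, let $i$ be the class served at $q$, and let $\zeta=\zeta^{S(q)}$. Then
\begin{equation}\label{eq:rec}
c(q,q)=\beta_i(\zeta(0))\prod_{j\in S(q)}\zeta_j(0)^{q_j}>0
\qquad\text{and}\qquad
\pi(q)=-\sum_{n\prec q}\frac{c(q,n)}{c(q,q)}\,\pi(n).
\end{equation}
Consequently, with $\pi(0)$ given by \eqref{eq:pi0}, $\pi(q)$ is the finite sum
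\begin{equation}\label{eq:chains}
\pi(q)=\pi(0)\sum_{r\ge1}(-1)^r\sum_{0=n^0\prec n^1\prec\dots\prec n^r=q}\ \prod_{l=1}^r\frac{c(n^l,n^{l-1})}{c(n^l,n^l)} .
\end{equation}
\end{theorem}

The closest result that we know for general $N$ is the exact recursion of Sleptchenko, Selen, Adan and van Houtum \cite{SSAH} for \emph{static} priorities in case (P). There the order of the classes never changes, and only the busy periods of one nested family of sets $S$ occur. Under an index policy the order depends on the state, and so does the set $S(q)$. Busy-period transforms such as \eqref{eq:zeta} are classical; see \cite{Resing} for the branching viewpoint. Triangular structure has also been exploited for chains with one unbounded coordinate \cite{DFH,VHVL}, and for the final size of epidemics \cite{Ball}.

\medskip
\noindent{\bf B):} Random tie-breaking is covered by a determinantal formula. For $M\in\N^N$, say that a policy \emph{respects} the box $B=\{n\in\N^N:n\le M\}$ if
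\[
n\notin B\ \text{ and }\ \alpha_i(n)>0\quad\Longrightarrow\quad n_i>M_i .
\]
However it breaks ties, an index policy respects the boxes given by $M_j=\#\{k:I_j(k)\le t\}$, $t\in\mathbb R$, and these exhaust $\N^N$. Define a square matrix $\mathsf C$ indexed by $B$ by
\[
\mathsf C(q,n)=c_{S,p}(n),\qquad\text{where } S=\{j:q_j=M_j\},\quad p=(q_j)_{j\notin S}.
\]
Number the states of $B$ by $\nu(n)\in\{0,1,\dots,|B|-1\}$, with $\nu(0)=0$. Let $\mathsf C^{(n)}$ be $\mathsf C$ with row $M$ and column $n$ removed.

\begin{theorem}[Stationary probabilities, arbitrary tie-breaking]\label{thm:det}
For every policy that respects $B$, we have $\det\mathsf C^{(0)}\ne0$ and
\[
\pi(n)=(-1)^{\nu(n)}\,\pi(0)\,\frac{\det\mathsf C^{(n)}}{\det\mathsf C^{(0)}},\qquad n\in B .
\]
\end{theorem}

These are the probabilities of the infinite system, with no truncation error. In particular, two policies that respect $B$ and agree on $B$ have the same stationary probabilities on $B$.

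With Poisson arrivals, only one scalar equation has to be solved for each $S$.

\begin{corollary}[Poisson arrivals]\label{cor:poisson}
Consider \textup{(P)} or \textup{(NP)} under an index policy. For $S\ne[N]$, let $\sigma_S$ be the unique positive root of
\[
\sigma+\sum_{j\in S}\lambda_jb_j(\sigma)=\lambda .
\]
Each of $\pi(q)$, $\P(Q=q)$ and $\P(Q_i=k)$ is given by a finite rational expression in $\rho$, the $\lambda_j$, the $\alpha_j(n)$ and the derivatives $b_j^{(l)}(\sigma_S)$, $l\ge0$. In case \textup{(P)} with a common service rate $\mu$, these probabilities lie in the field generated by $\mu$, the $\lambda_j$, the $\alpha_j(n)$ and the square roots
\[
\sqrt{(\lambda+\mu)^2-4\mu\textstyle\sum_{j\in S}\lambda_j},\qquad S\subsetneq[N].
\]
\end{corollary}

\begin{corollary}[Symmetric case]\label{cor:sym}
Consider \textup{(P)} with $\lambda_i=1$ and $\mu_i=\kappa>N$, under LQF with uniform tie-breaking. If $|S|=k<N$, then $\zeta_j^S=u_k(\sum_{i\notin S}z_i)$ for $j\in S$, where
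\[
u_k(v)=\frac{2\kappa}{N+\kappa-v+\sqrt{(N+\kappa-v)^2-4k\kappa}} .
\]
The probabilities $\pi_l=\pi(e_1+\dots+e_l)$ solve the triangular system
\begin{equation}\label{eq:layer}
\sum_{l=0}^k\binom kl\frac{u_k(0)^l}{l+1}\,\pi_{l+1}=\frac{1-\rho}{N-k}\Bigl(\frac1{u_k(0)}-1\Bigr),\qquad 0\le k<N .
\end{equation}
Moreover, $\P(Q_1=k)=\rho^{-1}\,\P(\max_jQ_j=k+1)$ for all $k\ge0$.
\end{corollary}

For instance, $N=3$ and $\rho=\frac12$ give $\pi_1=\frac1{12}$, $\pi_2\approx0.03160$ and $\pi_3\approx0.02404$. In the symmetric case $\E Q_1=\rho/(N(1-\rho))$, because the total is an M/M/1 queue. Thus, for any base-stock level $k$, the fill rate $\P(Q_1<k)$ and the mean backlog $\E(Q_1-k)^+$ in the production model of \cite{ZZ,Zipkin} have finite exact expressions, for any number of products.

\medskip
\noindent{\bf C):} The formulas above grow with the state, and we do not claim a closed form of the generating function for general $N$. We do obtain one for three symmetric queues. Take (P) with $N=3$, $\lambda_i=1$ and $\mu_i=\kappa>3$, under LQF. Let $R_1\ge R_2\ge R_3$ be the ranked stationary queue lengths, and put $s=\kappa+3$ and $\delta=\kappa-3$. We use the variables
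\begin{equation}\label{eq:xyw}
x=z_1,\qquad y=z_1z_2,\qquad w=z_1z_2z_3,
\end{equation}
and fix $w\in(0,1)$. All the objects below depend on $w$.

Let $\Omega$ be the interior of the closed curve
\[
\mathcal L=\Bigl\{\sqrt{wx}\,e^{\mathrm i\theta}:\ 0<x<1,\ \theta\in\mathbb R,\ \ 2\sqrt{wx}\cos\theta=sx-x^2-\kappa\Bigr\}.
\]
Let $\varphi$ be the conformal map of $\Omega$ onto the unit disc with $\varphi(0)=0$ and $\varphi'(0)>0$. Lemma~\ref{lem:gluing} expresses it through a Weierstrass function. For a real function $g$ on $\mathcal L$, the Schwarz integral of $g$ is
\[
\mathcal S[g](y)=\frac1{2\pi}\int_0^{2\pi}g\bigl(\varphi^{-1}(e^{\mathrm it})\bigr)\,\frac{e^{\mathrm it}+\varphi(y)}{e^{\mathrm it}-\varphi(y)}\,\mathrm dt .
\]
With $a(y)=|y|^2/w-w/\bar y$ on $\mathcal L$, define
\begin{equation}\label{eq:chiT}
\chi=\exp\bigl(\mathrm i\,\mathcal S[\Arg a]\bigr),\qquad
T=\mathcal S\Bigl[\frac{\chi}{a}\Bigl(\frac{\Re y}{w}-1\Bigr)\Bigr],\qquad
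\psi=\frac1\varphi-\varphi .
\end{equation}
Finally, let $\xi$ be the root in $(0,1)$ of $2\xi^3-s\xi^2+\kappa\xi+w=0$, let $\eta=w/\xi^2$, and set
\begin{equation}\label{eq:U}
U(y)=\delta\,\frac{T(y)+\gamma\,\psi(y)}{\chi(y)},\qquad
\gamma=\frac1{\psi(\xi\eta)}\Bigl(\chi(\xi\eta)\,\frac{\xi^{-1}+\eta^{-1}-2}{\xi-\eta}-T(\xi\eta)\Bigr).
\end{equation}

\begin{theorem}[Generating function, three symmetric queues]\label{thm:three}
Let $0<|x|\le1$ lie outside the segment $\{|t|^2/w:t\in\mathcal L\}$. The equation $Y^2+(x^2-sx+\kappa)Y+wx=0$ has exactly one root $Y$ in $\Omega$. Put
\begin{equation}\label{eq:V}
V(x)=\frac{(x-Y/x)\,U(Y)+\delta\,(1-Y/w)}{w/Y-Y/x}.
\end{equation}
Then, for $y\in\Omega\setminus\{0\}$ and wherever the denominator is nonzero,
\begin{equation}\label{eq:Phi}
\E\bigl[z_1^{R_1}z_2^{R_2}z_3^{R_3}\bigr]=\frac{(z_1-z_2)U(y)+(z_2-z_3)V(x)+\delta\,(1-1/z_3)}{s-z_1-z_2-z_3-\kappa/z_1}.
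\end{equation}
In particular,
\begin{equation}\label{eq:marg3}
\E[w^{R_1}]=\frac{w\,U(w)}{\kappa-w},\qquad \E[w^{R_2}]=U(w)-V(1),\qquad \E[w^{R_3}]=V(1)-\frac\delta w,
\end{equation}
where $2V(1)=U(1-\sqrt{1-w})+\delta/(1+\sqrt{1-w})$.
\end{theorem}

Once the three-dimensional problem is reduced to one curve for each $w$, the tools are those developed for two-dimensional walks. We use the boundary value method of \cite{CB,FIM}, and the invariants of Tutte \cite{Tutte} in the analytic form of \cite{BBMR}.

\medskip
\noindent{\bf Preview:} Section~\ref{sec:prelim} derives linear relations for $\pi$ from the common zeros of the kernels. Section~\ref{sec:tri} shows that they determine $\pi$, which proves Theorems~\ref{thm:rec} and~\ref{thm:det} and their corollaries. Section~\ref{sec:bvp} sets up the boundary value problem for three queues, and Section~\ref{sec:inv} solves it. The appendix passes from $\pi$ to the law of $Q$.

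\section{Preliminary results}\label{sec:prelim}

\subsection{Study of the kernels}

Let $G_i(z)=\sum_{n\ne0}\pi(n)\alpha_i(n)z^{n-e_i}$. The generating function of $\pi$ is $\pi(0)+\sum_iz_iG_i$, and after one step it becomes $\pi(0)\beta_0+\sum_i\beta_iG_i$. Stationarity therefore reads
\begin{equation}\label{eq:funceq}
\sum_{i=1}^N\bigl(z_i-\beta_i(z)\bigr)G_i(z)=\pi(0)\bigl(\beta_0(z)-1\bigr).
\end{equation}
There are $N$ unknown functions, each with its own kernel $z_i-\beta_i$. The substitution $z=\zeta^S$ cancels the kernels with $i\in S$ simultaneously.

\begin{lemma}[Common zeros of the kernels]\label{lem:roots}
The system \eqref{eq:zeta} has a minimal solution among power series with nonnegative coefficients. Its components are probability generating functions, and $\zeta_j(0)>0$ for $j\in S$.
\end{lemma}

\begin{proof}
Consider the branching process in which individuals of type $j\in S$ have offspring generating function $\beta_j$, while the other types are sterile. By \eqref{eq:hyp} it is almost surely finite. For one ancestor of type $j$, let $\zeta_j$ be the generating function of the numbers of sterile individuals of each type. Conditioning on the first generation gives \eqref{eq:zeta}, and $\zeta_j(0)\ge\beta_j(0)>0$ for $j\in S$.

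Now iterate \eqref{eq:zeta}, starting from $0$ in the coordinates $j\in S$. The $t$-th iterate is the same generating function, restricted to the event that generation $t$ has no fertile member. The iterates therefore increase to $\zeta$. By induction they lie below every nonnegative solution.
\end{proof}

\subsection{A family of linear relations}

Let $\mathcal P$ be the transition operator of $X$. For $\zeta=\zeta^S$, define $f_{S,p}(n)=[z^p]\,\zeta^n$.

\begin{lemma}[Linear relations]\label{lem:rel}
We have $0\le f_{S,p}\le1$ and $\mathcal Pf_{S,p}-f_{S,p}=c_{S,p}$. Consequently,
\begin{equation}\label{eq:rel}
\sum_{n\in\N^N}\pi(n)\,c_{S,p}(n)=0 .
\end{equation}
Moreover, the term of index $i\notin S$ in \eqref{eq:c} vanishes unless
\begin{equation}\label{eq:support}
n_i\le p_i+1\qquad\text{and}\qquad n_j\le p_j\ \text{ for all } j\notin S\cup\{i\}.
\end{equation}
\end{lemma}

\begin{proof}
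The series $\zeta^n$ is a probability generating function, which gives the bounds. Since all coefficients are nonnegative, expectation commutes with $[z^p]$. Hence, for $n\ne0$,
\[
\mathcal Pf_{S,p}(n)-f_{S,p}(n)=\sum_{i=1}^N\alpha_i(n)\,[z^p]\,\zeta^{\,n-e_i}\bigl(\beta_i(\zeta)-\zeta_i\bigr).
\]
The terms with $i\in S$ vanish by \eqref{eq:zeta}, and what remains is $c_{S,p}(n)$. For $n=0$ the difference is $[z^p](\beta_0(\zeta)-1)$. Integrating against $\pi$ gives \eqref{eq:rel}, which is the coefficient of $z^p$ in \eqref{eq:funceq} at $z=\zeta$. The last claim holds because $\zeta^{n-e_i}$ is divisible by $z_i^{n_i-1}\prod_{j\notin S\cup\{i\}}z_j^{n_j}$.
\end{proof}

Condition \eqref{eq:support} puts no bound on the coordinates in $S$. Under an index policy they are bounded nonetheless, since a short queue can be served only when all the other queues are short. Each relation \eqref{eq:rel} then has finitely many terms.

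\section{Stationary probabilities for any number of queues}\label{sec:tri}

\subsection{Proof of Theorem~\ref{thm:rec} via a triangular system}

Fix $q\ne0$ with top slot $(i,q_i)$, and write $S=S(q)$ and $p=p(q)$. A class $j\neq i$ is served at $q+e_j$ exactly when $(j,q_j+1)>(i,q_i)$. Since $p_i+1=q_i$, it follows that
\begin{equation}\label{eq:slots}
(j,p_j+1)\le(i,q_i)\quad\text{for } j\notin S,\qquad (j,q_j+1)>(i,q_i)\quad\text{for } j\in S .
\end{equation}

Let $n\neq0$ satisfy $c(q,n)\ne0$, and let $k$ be the class served at $n$. By Lemma~\ref{lem:rel}, $k\notin S$ and $n_k\le p_k+1$. So the top slot of $n$ satisfies
\[
(k,n_k)\le(k,p_k+1)\le(i,q_i).
\]
If $(k,n_k)<(i,q_i)$, then $n\prec q$. Otherwise $k=i$ and $n_i=q_i$. In that case \eqref{eq:support} gives $n_j\le q_j$ for $j\notin S$. For $j\in S$, the slot $(j,q_j+1)$ lies above the top slot of $n$ by \eqref{eq:slots}, so it is unoccupied and again $n_j\le q_j$. Thus $c(q,n)=0$ unless $n\prec q$ or $n=q$.

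For $n=q$ we have $\zeta^{q-e_i}=z^p\prod_{j\in S}\zeta_j^{q_j}$. Hence $c(q,q)$ is the constant term of $(\beta_i(\zeta)-z_i)\prod_{j\in S}\zeta_j^{q_j}$, which is the value stated in \eqref{eq:rec}. It is positive by \eqref{eq:hyp} and Lemma~\ref{lem:roots}. The recursion in \eqref{eq:rec} is now \eqref{eq:rel}, and \eqref{eq:chains} follows by induction along $\prec$. \qed

\subsection{Proof of Theorem~\ref{thm:det} via the chain watched on a box}

For $q\in B$, write $f_q=f_{S,p}$ and $c_q=c_{S,p}$, with $S=\{j:q_j=M_j\}$ and $p=(q_j)_{j\notin S}$.

\emph{The function $c_q$ vanishes outside $B$.} Let $n\notin B$, and let $i\notin S$ satisfy $\alpha_i(n)>0$. Then $n_i>M_i\ge p_i+1$, so \eqref{eq:support} fails. Hence $c_q(n)=0$. By \eqref{eq:rel}, the restriction of $\pi$ to $B$ lies in the kernel of $\mathsf C$.

\emph{The matrix $\mathsf F=(f_q(n))_{q,n\in B}$ is invertible.} If $f_q(n)\ne0$, then $n_j\le q_j$ for $j\notin S$. For $j\in S$ the same inequality holds because $n\in B$. So $\mathsf F$ is triangular for the coordinatewise order. Its diagonal entries are $\prod_{j\in S}\zeta^S_j(0)^{M_j}>0$.

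\emph{The kernel of $\mathsf C$ has dimension one.} Let $\tau=\inf\{t\ge1:X_t\in B\}$, which is almost surely finite since $0\in B$. Define the stochastic matrix $\mathsf P(n,n')=\P_n(X_\tau=n')$ on $B$. We have $\mathcal Pf_q=f_q$ outside $B$, so $(f_q(X_{t\wedge\tau}))_{t\ge1}$ is a bounded martingale. Therefore $\E_nf_q(X_\tau)=\mathcal Pf_q(n)$ for $n\in B$, that is,
\[
\mathsf C=\mathsf F\,(\mathsf P-\mathrm{Id})^{\mathsf T}.
\]
The kernel of $\mathsf C$ thus consists of the left fixed vectors of $\mathsf P$. The state $0$ is accessible from every state, so $\mathsf P$ has a single recurrent class and these vectors form a line.

Row $M$ of $\mathsf C$ is zero, because $f_M=1$. The other $|B|-1$ rows are therefore independent. By Cramer's rule, the kernel is spanned by $((-1)^{\nu(n)}\det\mathsf C^{(n)})_{n\in B}$. This vector is a nonzero multiple of $(\pi(n))_{n\in B}$, and $\pi(0)>0$. The theorem follows. \qed

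\subsection{Poisson arrivals and the symmetric case}

\begin{proof}[Proof of Corollary~\ref{cor:poisson}]
Let $S\ne[N]$, and put $\sigma=\lambda-\sum_{j=1}^N\lambda_j\zeta_j$ and $v=\sum_{j\notin S}\lambda_jz_j$. In both models, \eqref{eq:zeta} says that $\zeta_j=b_j(\sigma)$ for $j\in S$. Thus
\begin{equation}\label{eq:sigma}
\sigma+\sum_{j\in S}\lambda_jb_j(\sigma)=\lambda-v .
\end{equation}
As a function of $\sigma\ge0$, the left-hand side has derivative at least $1-\rho$, and its value at $0$ is less than $\lambda$. So $\sigma_S$ is well defined, and it is the constant term of the series $\sigma$. Implicit differentiation of \eqref{eq:sigma} gives the other coefficients as rational expressions in the $\lambda_j$ and the $b_j^{(l)}(\sigma_S)$.

The entries \eqref{eq:c} are then rational in these quantities and the $\alpha_j(n)$. In case (P), note that $\mu_j=\lambda b_j(\lambda)/(1-b_j(\lambda))$ and $\lambda=\sigma_\emptyset$. Theorem~\ref{thm:det} gives the claim for $\pi(q)$, and the appendix gives it for $\P(Q=q)$ and $\P(Q_i=k)$.

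With a common rate $\mu$, equation \eqref{eq:sigma} becomes, for $u=\mu/(\mu+\sigma)$,
\begin{equation}\label{eq:quad}
\Bigl(\sum_{j\in S}\lambda_j\Bigr)u^2-(\lambda+\mu-v)\,u+\mu=0 .
\end{equation}
Its discriminant at $v=0$ gives the last statement.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sym}]
The series $u=u_k$ is the root of \eqref{eq:quad} with $u(0)\le1$. Since $\kappa+\sigma=\kappa/u$, we have, for $i\notin S$,
\[
\Lambda\bigl(\beta_i(\zeta)-z_i\bigr)=\kappa\,(1-z_i/u),\qquad \Lambda\bigl(\beta_0(\zeta)-1\bigr)=\kappa\,(1-1/u).
\]
Take $p=0$ in \eqref{eq:rel}. A state $n\ne0$ contributes only if it has exactly one customer outside $S$ and no queue longer than one. There are $(N-k)\binom kl$ such states with $l$ customers in $S$. Each has probability $\pi_{l+1}$ and coefficient $(\kappa/\Lambda)\,u(0)^l/(l+1)$. This gives \eqref{eq:layer}. The last identity follows from \eqref{eq:margP} and symmetry.
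\end{proof}

\section{A boundary value problem for three queues}\label{sec:bvp}

We now work in the setting of Theorem~\ref{thm:three}, with $w\in(0,1)$ fixed and $r=w^{1/3}$. By \eqref{eq:xyw}, $(z_1,z_2,z_3)=(x,y/x,w/y)$.

\subsection{The functional equation}

Write $z^R=x^{R_1-R_2}y^{R_2-R_3}w^{R_3}$ and $\Phi=\E[z^R]$. Let $\Phi_{12}(y)$, $\Phi_{23}(x)$ and $\Phi_{123}$ be the same expectation restricted to $\{R_1=R_2\}$, $\{R_2=R_3\}$ and $\{R_1=R_2=R_3\}$, respectively. These series have real coefficients and converge absolutely for $|x|,|y|\le1$. From here on, $U$ and $V$ denote the functions
\begin{equation}\label{eq:defUV}
U(y)=\Bigl(1+\frac\kappa y\Bigr)\Phi_{12}(y)+\Phi_{123},\qquad V(x)=\Phi_{23}(x)+\frac{\kappa x}{w}\,\Phi_{123}.
\end{equation}
We shall prove that they are given by \eqref{eq:U} and \eqref{eq:V}.

\begin{lemma}[Functional equation]
Let $K=z_1+z_2+z_3+\kappa/z_1-s$. For $0<|x|,|y|\le1$,
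\begin{equation}\label{eq:fe3}
K\,\Phi+(z_1-z_2)\,U(y)+(z_2-z_3)\,V(x)+\delta\,(1-1/z_3)=0 .
\end{equation}
\end{lemma}

\begin{proof}
The generator multiplies the bounded function $z^R$ by
\[
\begin{array}{ll}
z_1+z_2+z_3+\kappa/z_1-s&\text{if }R_1>R_2>R_3,\\
2z_1+z_3+\kappa/z_2-s&\text{if }R_1=R_2>R_3,\\
z_1+2z_2+\kappa/z_1-s&\text{if }R_1>R_2=R_3,\\
3z_1+\kappa/z_3-s&\text{if }R_1=R_2=R_3>0,\\
3z_1+\kappa-s&\text{if }R=0.
\end{array}
\]
In all five cases this factor equals
\begin{multline*}
K+(z_1-z_2)\Bigl(1+\frac\kappa y\Bigr)\mathbf 1_{R_1=R_2}+(z_2-z_3)\mathbf 1_{R_2=R_3}\\
+\Bigl(z_1-z_2+(z_2-z_3)\frac{\kappa x}w\Bigr)\mathbf 1_{R_1=R_2=R_3}+\kappa\Bigl(1-\frac1{z_3}\Bigr)\mathbf 1_{R=0}.
\end{multline*}
Take the stationary expectation and use $\kappa\,\P(R=0)=\kappa-3=\delta$.
\end{proof}

\subsection{The curve $\mathcal L$}

The zeros of $K$ are those of the polynomial
\begin{equation}\label{eq:H}
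H(x,y)=xyK=y^2+(x^2-sx+\kappa)y+wx=yx^2+(w-sy)x+y(y+\kappa).
\end{equation}
Let $h(x)=(sx-x^2-\kappa)/(2\sqrt{wx})$. Its derivative $(s-3x+\kappa/x)/(4\sqrt{wx})$ is positive on $(0,1]$. Moreover,
\[
h(0+)=-\infty,\qquad h(r)=1-\frac{(1-r)(\kappa-3r)}{2r^2}<1,\qquad h(1)=w^{-1/2}>1 .
\]
So there are $0<x_-<x_+<1$ with $h(x_\pm)=\pm1$, and $x_+>r$.

The curve $\mathcal L$ has the polar equation $|y|^2=w\,h^{-1}(\cos\theta)$. It is therefore an analytic Jordan curve around $0$, symmetric about the real axis and contained in the open unit disc. Its real points are $y_\pm=\pm\sqrt{wx_\pm}$, and
\begin{equation}\label{eq:yplus}
y_+>r^2>w .
\end{equation}
For $y\in\mathcal L$ and $x=|y|^2/w$, the roots of $H(x,\cdot)$ are $y$ and $\bar y$.

\begin{lemma}[Roots inside the curve]\label{lem:oneroot}
If $|x|\le1$ and $x\notin[x_-,x_+]$, then $H(x,\cdot)$ has exactly one root in $\Omega$, counted with multiplicity.
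\end{lemma}

\begin{proof}
For $y\in\mathcal L$, one root of $H(\cdot,y)$ is $|y|^2/w\in[x_-,x_+]$. The product of the two roots is $y+\kappa$, so the other has modulus greater than $2$. Thus $H(x,\cdot)$ has no root on $\mathcal L$ when $x$ lies in the connected set $\{|x|\le1\}\setminus[x_-,x_+]$. The number of roots in $\Omega$ is constant on this set. At $x=0$ the roots are $0$ and $-\kappa$.
\end{proof}

\subsection{Boundary condition and interior condition}

The equation defining $\xi$ can be written $2\xi+w/\xi^2+\kappa/\xi-s=0$. Its left-hand side decreases on $(0,1]$. It equals $(1-r)(\kappa-3r)/r>0$ at $r$, and $w-1<0$ at $1$. Hence $\xi$ is well defined and $\eta<r<\xi<1$. By \eqref{eq:yplus}, the point $\xi\eta=w/\xi\in(0,r^2)$ lies in $\Omega$.

\begin{proposition}[Boundary value problem]\label{prop:bvp}
The function $U$ is holomorphic near $\overline\Omega$ except for at most a simple pole at $0$, and it is real on the real axis. It satisfies
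\begin{align}
\Re\bigl(a(y)U(y)\bigr)&=\delta\Bigl(\frac{\Re y}w-1\Bigr),\qquad y\in\mathcal L,\label{eq:bc}\\
U(\xi\eta)&=\delta\,\frac{\xi^{-1}+\eta^{-1}-2}{\xi-\eta}.\label{eq:point}
\end{align}
\end{proposition}

\begin{proof}
The first sentence follows from \eqref{eq:defUV}. Let $y\in\mathcal L$ and $x=|y|^2/w$. Then $K=0$, $z_1-z_2=a(y)$ and $z_3=\bar z_2$. Since $V(x)$ is real, $(z_2-z_3)V(x)$ is purely imaginary. The real part of \eqref{eq:fe3} is \eqref{eq:bc}.

The kernel also vanishes at $(z_1,z_2,z_3)=(\xi,\xi,\eta)$ and $(\xi,\eta,\xi)$. At both points $x,y\in(0,1)$, and \eqref{eq:fe3} gives
\begin{align*}
(\xi-\eta)V(\xi)+\delta(1-1/\eta)&=0,\\
(\xi-\eta)U(\xi\eta)-(\xi-\eta)V(\xi)+\delta(1-1/\xi)&=0 .
\end{align*}
Their sum is \eqref{eq:point}.
\end{proof}

\section{Solution by invariants}\label{sec:inv}

An \emph{invariant} is a meromorphic function on $\Omega$ whose boundary values agree at conjugate points of $\mathcal L$. We first construct a canonical invariant, which makes $\varphi$ explicit. We then use $\chi$ and $T$ to remove the coefficient and the right-hand side of \eqref{eq:bc}. This produces an invariant, $(\chi U/\delta-T)/\psi$, which turns out to be constant.

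\subsection{Conformal gluing function}

The construction follows \cite[Ch.~5]{FIM} and \cite{Raschel}; we include the proof. The discriminant of $H(\cdot,y)$ is the cubic
\[
\Delta(y)=(sy-w)^2-4y^2(y+\kappa).
\]
We have $\Delta(0)>0$ and $\Delta(w/s)<0$. Also $\Delta(y_+)>0$, because $H(\cdot,y_+)$ has the distinct real roots $x_+$ and $(y_++\kappa)/x_+$. Since $w/s<y_+$ and $\Delta(+\infty)=-\infty$, the roots of $\Delta$ satisfy $0<y_1<y_2<y_+<y_3$. On the closed upper half-plane, with the square root positive on $(y_2,y_3)$, define
\[
\omega(y)=\int_{y_2}^y\frac{\mathrm dt}{\sqrt{\Delta(t)}},\qquad
\omega_1=\omega(y_+),\qquad
\omega_2=\int_{y_1}^{y_2}\frac{\mathrm dt}{\sqrt{-\Delta(t)}} .
\]
Let $\wp$ be the Weierstrass function with periods $2\omega_1$ and $2\mathrm i\omega_2$. Put $j_+=\wp(\omega_1)$ and $j_-=\wp(\omega_1+\mathrm i\omega_2)$.

\begin{lemma}[Conformal gluing function]\label{lem:gluing}
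The function $J=\wp\circ\omega$, extended by $J(\bar y)=\overline{J(y)}$, is an invariant. It maps $\Omega$ conformally onto the Riemann sphere minus $[j_-,j_+]$. With the principal square root,
\begin{equation}\label{eq:phi}
\frac{1-\varphi(y)}{1+\varphi(y)}=\sqrt{\frac{(J(y)-j_+)(J(0)-j_-)}{(J(y)-j_-)(J(0)-j_+)}} .
\end{equation}
\end{lemma}

\begin{proof}
By the Schwarz--Christoffel formula, $\omega$ maps the upper half-plane onto the rectangle $(0,\omega(y_3))\times(0,\omega_2)$. It sends $[y_2,y_3]$ to the bottom side, $[y_1,y_2]$ to the left side and $(-\infty,y_1]$ to the top side.

Parametrize the upper arc of $\mathcal L$ by $x\in(x_-,x_+)$. Along it, $H=0$, $(\partial_xH)^2=\Delta(y)$ and $\partial_yH=2\mathrm i\Im y$. Hence $\mathrm d\omega=\pm\,\mathrm dx/(2\mathrm i\Im y)$ is purely imaginary. The arc is therefore sent to the vertical segment $\Re\omega=\omega_1$, and the upper half of $\Omega$ is sent onto $(0,\omega_1)\times(0,\omega_2)$.

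The function $\wp$ maps this smaller rectangle conformally onto a half-plane. It sends the right side to $[j_-,j_+]$ and the other three sides to the rest of $\mathbb R\cup\{\infty\}$. Schwarz reflection across $(y_-,y_+)$ gives the statements on $J$.

Since $J(0)$ is real and outside $[j_-,j_+]$, the fraction under the root in \eqref{eq:phi} maps $\Omega$ conformally onto $\mathbb C\setminus(-\infty,0]$. So \eqref{eq:phi} defines a conformal map of $\Omega$ onto the unit disc. This map vanishes at $0$, is real on $(y_-,y_+)$, and tends to $1$ at $y_+$. It is therefore $\varphi$.
\end{proof}

\subsection{Decoupling the boundary condition}

Let $g$ be real analytic along $\mathcal L$. Then $\mathcal S[g]$ is holomorphic near $\overline\Omega$ and has real part $g$ on $\mathcal L$. Since $\varphi$ commutes with conjugation, $\mathcal S[g]$ is real on the real axis if $g(\bar y)=g(y)$. It is purely imaginary there if $g(\bar y)=-g(y)$.

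\begin{lemma}[Decoupling]\label{lem:dec}
The functions $\chi$ and $T$ of \eqref{eq:chiT} are holomorphic near $\overline\Omega$ and real on the real axis. Moreover,
\[
\Re\bigl(\chi U/\delta-T\bigr)=0\quad\text{on }\mathcal L .
\]
\end{lemma}

\begin{proof}
On $\mathcal L$ we have $a=x-y/x$ with $x=|y|^2/w$, so $a$ is real only at $y_\pm$. Clearly $a(y_-)>0$. Also $a(y_+)=x_+-\sqrt{w/x_+}>0$, because $x_+>r$. Thus $a$ avoids $(-\infty,0]$, and its principal argument is real analytic along $\mathcal L$ and odd under conjugation.

It follows that $\chi$ is holomorphic, has no zeros, and is real on the real axis. On $\mathcal L$, the ratio $\chi/a$ is positive and even under conjugation. This gives the claims about $T$. Multiplying \eqref{eq:bc} by the positive number $\chi/(\delta a)$ yields $\Re(\chi U/\delta)=\Re T$ on $\mathcal L$.
\end{proof}

\subsection{Explicit expression of the generating function}

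\begin{proof}[Proof of Theorem~\ref{thm:three}]
The function $\psi=1/\varphi-\varphi$ is purely imaginary on $\mathcal L$ and real on the real axis. In $\Omega$ it has no zero, and its only pole is a simple one at $0$. By Proposition~\ref{prop:bvp}, there is a real $\gamma$ such that
\[
\chi U/\delta-T-\gamma\psi
\]
has no pole. By Lemma~\ref{lem:dec}, this function is holomorphic near $\overline\Omega$ and its real part vanishes on $\mathcal L$. By the maximum principle it is an imaginary constant. It is real on the real axis, so it is zero. Evaluating at $\xi\eta$ and using \eqref{eq:point} determines $\gamma$. This proves \eqref{eq:U}.

The root $Y$ is provided by Lemma~\ref{lem:oneroot}. It is simple, and the product of the two roots is $wx\ne0$. Hence $Y\ne0$ and $Y^2\ne wx$. Equation \eqref{eq:fe3} at $(x,Y)$ now gives \eqref{eq:V}, and at $(x,y)$ it gives \eqref{eq:Phi}.

The formulas \eqref{eq:marg3} are \eqref{eq:fe3} at $(z_1,z_2,z_3)=(w,1,1)$, $(1,w,1)$ and $(1,1,w)$. Here $w\in\Omega$ by \eqref{eq:yplus}. Finally, for $x=1$ the root in $\Omega$ is $Y=1-\sqrt{1-w}$, and \eqref{eq:V} reduces to the stated value of $V(1)$.
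\end{proof}

\appendix
\section{Appendix: Queue lengths at an arbitrary time}

The relations below are standard; see \cite{BBKM} for a general treatment. We only need to observe that they involve finitely many values of $\pi$.

In case (P), $Q$ has law $\pi$. Equating the rates at which $Q_i$ crosses between $k$ and $k+1$ in the two directions gives
\begin{equation}\label{eq:margP}
\lambda_i\,\P(Q_i=k)=\mu_i\sum_{n:\,n_i=k+1}\alpha_i(n)\,\pi(n).
\end{equation}

In case (NP), services start at rate $\lambda$. Put $\widetilde G_i=\lambda G_i+\lambda_i\pi(0)$. Then $[z^n]\,z_i\widetilde G_i$ is the rate at which class $i$ services start in state $n$. Integrating over the duration of a service gives
\[
\E[z^Q]=1-\rho+\sum_{i=1}^Nz_i\,\widetilde G_i(z)\,\frac{1-\beta_i(z)}{\lambda-\sum_j\lambda_jz_j}.
\]
Each coefficient of the right-hand side involves finitely many $\pi(n)$ and finitely many derivatives of the $b_i$ at $\lambda=\sigma_\emptyset$. The crossing argument now gives
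\begin{equation}\label{eq:margNP}
\lambda_i\,\P(Q_i=k)=[z_i^k]\,\bigl(\widetilde G_i\,\beta_i\bigr)\big|_{z_j=1\text{ for }j\ne i}.
\end{equation}

Apart from $0$, a state $n$ occurs in \eqref{eq:margP} or \eqref{eq:margNP} only if $\alpha_i(n)>0$ and $n_i\le k+1$. Under an index policy this forces $I_j(n_j)\le I_i(k+1)$ for every nonempty queue $j$. Both sums are therefore finite.

\begin{thebibliography}{99}
\small

\bibitem{Ball} F. Ball. A unified approach to the distribution of total size and total area under the trajectory of infectives in epidemic models. \emph{Adv. Appl. Probab.} 18 (1986).

\bibitem{BBMR} O. Bernardi, M. Bousquet-M\'elou and K. Raschel. Counting quadrant walks via Tutte's invariant method. \emph{Combinatorial Theory} 1 (2021).

\bibitem{BBKM} M. Boon, O. Boxma, O. Kella and M. Miyazawa. Queue-length balance equations in multiclass multiserver queues and their generalizations. arXiv:1705.00457.

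\bibitem{Cohen} J. W. Cohen. A two-queue, one-server model with priority for the longer queue. \emph{Queueing Systems} 2 (1987).

\bibitem{CB} J. W. Cohen and O. J. Boxma. \emph{Boundary Value Problems in Queueing System Analysis}. North-Holland, 1983.

\bibitem{DFH} S. Doroudi, B. Fralix and M. Harchol-Balter. Clearing analysis on phases: exact limiting probabilities for skip-free, unidirectional, quasi-birth-death processes. \emph{Stochastic Systems} 6 (2016).

\bibitem{FIM} G. Fayolle, R. Iasnogorodski and V. Malyshev. \emph{Random Walks in the Quarter Plane}, 2nd ed. Springer, 2017.

\bibitem{Flatto} L. Flatto. The longer queue model. \emph{Probab. Engrg. Inform. Sci.} 3 (1989).

\bibitem{KY} C. Knessl and H. Yao. On the nonsymmetric longer queue model: joint distribution, asymptotic properties, and heavy traffic limits. \emph{Adv. Oper. Res.} (2013).

\bibitem{PPY} E. Perel, N. Perel and U. Yechiali. A 3-queue polling system with join the shortest -- serve the longest policy. arXiv:2204.08346.

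\bibitem{Raschel} K. Raschel. Counting walks in a quadrant: a unified approach via boundary value problems. \emph{J. Eur. Math. Soc.} 14 (2012).

\bibitem{Resing} J. A. C. Resing. Polling systems and multitype branching processes. \emph{Queueing Systems} 13 (1993).

\bibitem{SSAH} A. Sleptchenko, J. Selen, I. Adan and G.-J. van Houtum. Joint queue length distribution of multi-class, single server queues with preemptive priorities. arXiv:1411.3176.

\bibitem{Stolyar} A. L. Stolyar. MaxWeight scheduling in a generalized switch: state space collapse and workload minimization in heavy traffic. \emph{Ann. Appl. Probab.} 14 (2004).

\bibitem{Tutte} W. T. Tutte. Chromatic sums revisited. \emph{Aequationes Math.} 50 (1995).

\bibitem{VHVL} B. Van Houdt and J. S. H. van Leeuwaarden. Triangular M/G/1-type and tree-like quasi-birth-death Markov chains. \emph{INFORMS J. Comput.} 23 (2011).

\bibitem{HAW} G.-J. van Houtum, I. Adan and J. van der Wal. The symmetric longest queue system. \emph{Stochastic Models} 13 (1997).

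\bibitem{VanMieghem} J. A. Van Mieghem. Dynamic scheduling with convex delay costs: the generalized $c\mu$ rule. \emph{Ann. Appl. Probab.} 5 (1995).

\bibitem{ZZ} Y.-S. Zheng and P. Zipkin. A queueing model to analyze the value of centralized inventory information. \emph{Oper. Res.} 38 (1990).

\bibitem{Zipkin} P. Zipkin. Performance analysis of a multi-item production-inventory system under alternative policies. \emph{Management Sci.} 41 (1995).

\end{thebibliography}

\end{document}
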